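\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\oH}{\overline H}
\newcommand{\HT}{\overline H_{1,T}}
\newcommand{\bH}{\mathbb H}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of homogenization for\\ Hamilton-Jacobi equations with defects along half-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Achdou and C.~Le Bris have shown that a convex stationary Hamilton-Jacobi equation in the plane, perturbed by a periodic defect along a half-line, homogenizes to a stratified problem. We give a short proof of their theorem, uniqueness included, from textbook facts on viscosity solutions. One inf-sup formula describes the effective Hamiltonians of all the strata. The subsolution inequalities follow by averaging, and the supersolution inequalities by differentiating along a limit of almost optimal trajectories. Correctors of different strata are never combined. The argument also covers a periodic background, and it gives convergence for any finite number of half-lines with a common endpoint, a case left open by these authors. With several half-lines, the limit is the largest solution of the stratified problem, and an example shows that it need not be the only one.
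\end{abstract}

\section{Introduction}\label{sec:intro}

A Hamilton-Jacobi equation is called \emph{stratified} when the state space is split into submanifolds of various dimensions, each carrying its own Hamiltonian. The notion is due to A.~Bressan and Y.~Hong \cite{BH}, and the general theory is presented in the book of G.~Barles and E.~Chasseigne \cite{BC}. Y.~Achdou and C.~Le Bris found that such problems arise by homogenization of continuous equations with defects. A bounded defect leaves a condition at one point \cite{AL1}. A defect spread along a half-line leaves a tangential equation on the half-line and a condition at its endpoint \cite{AL}.

The purpose of this article is to give a simpler proof of the latter result. The equation is
\[
\alpha u_\eps+H\Bigl(x,\frac x\eps,Du_\eps\Bigr)=0\quad\text{in }\R^2,
\]
where $H$ comes from an optimal control problem. Three configurations are studied in \cite{AL}.
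\begin{description}
\item[Case 1] The defect is periodic along a half-line, and the background has no fast variations. This is the main theorem of \cite{AL}, restated as Theorem~\ref{th:main} below.
\item[Case 2] The defect is the same and the background is periodic.
\item[Case 3] Two unrelated periodic defects lie along opposite half-lines.
\end{description}

The proof in \cite{AL} has three substantial ingredients. On the open half-line, it uses correctors in an unbounded cell, estimates on their slopes at infinity and transmission conditions, for whose proofs it refers to the methods of \cite{AOT,GIM}. At the endpoint, it builds subcorrectors as minima of affine functions and of correctors attached to the different strata, with separate constructions according to which effective Hamiltonian is the largest. It concludes with the comparison theorem for stratified problems \cite[Theorem~19.1]{BC}.

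We need none of these ingredients. The main observation is the following. Let $z$ be a limit of almost optimal trajectories. For all but countably many times $t$, there are times $s>t$ arbitrarily close to $t$ such that $z(s)$ lies in the same stratum as $z(t)$. On $[t,s]$, we bound the cost from below with a subcorrector of that stratum alone. The subcorrector enters only through its rescaled values at the two ends, and these vanish in the limit because both ends lie on the stratum. What the path does in between is irrelevant, so the three strata are handled by one computation. The subsolution inequalities also follow from one computation, and uniqueness from one convolution.

Several of our tools are borrowed. The inf-sup formula is classical in the periodic setting, see \cite{CIPP}. Averaging subsolutions over a group of translations is a standard use of convexity, see for example \cite{FaMa}. Working with subcorrectors rather than correctors is an idea of \cite{AL}. Proving a lower bound at almost every time is in the spirit of the blow-up method \cite{FoMu,BMS}. A.~Braides, G.~Dal Maso and C.~Le Bris have already approached defects through trajectories, by $\Gamma$-convergence. In \cite{BDL1} they treat nonnegative perturbations that disappear in the limit, and nonpositive ones that vanish at infinity in a homogeneous background; in \cite{BDL2} they treat viscous equations. Finally, following a path stratum by stratum and regularizing subsolutions tangentially are familiar from \cite{BH,BBC,BC}.

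Section~\ref{sec:setting} contains the assumptions and the statement in Case~1, and Section~\ref{sec:proof} the proof. Section~\ref{sec:gen} deals with Case~2, and then with $N$ half-lines meeting at arbitrary angles. This includes Case~3 and answers, for control Hamiltonians, the question raised in \cite[Section~4.3]{AL}. In Case~3, we recover the convergence and all the effective inequalities of \cite[Section~4.2]{AL}, but we show that the uniqueness asserted there can fail, and we replace it by maximality. References to \cite{AL} are to the arXiv version.

\section{A periodic defect along one half-line}\label{sec:setting}

\subsection{Setting and assumptions}\label{sec:assumptions}

Let $A$ be a compact metric space. The dynamics $f:\R^2\times\R^2\times A\to\R^2$ and the cost $\ell:\R^2\times\R^2\times A\to\R$ are continuous, with $|f|\le M_f$ and $|\ell|\le M_\ell$. Uniformly in $a\in A$, $f$ is Lipschitz continuous and $\ell$ is uniformly continuous in $(x,y)$. For some $r_f>0$, every set $f(x,y,A)$ contains the ball $B_{r_f}(0)$. The Hamiltonian
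\begin{equation}\label{eq:H}
H(x,y,p)=\max_{a\in A}\bigl(-p\cdot f(x,y,a)-\ell(x,y,a)\bigr)
\end{equation}
is then convex and $M_f$-Lipschitz in $p$, and there is a continuous nondecreasing modulus $\omega$ such that
\begin{gather}
r_f|p|-M_\ell\le H(x,y,p)\le M_f|p|+M_\ell,\label{eq:coer}\\
|H(x,y,p)-H(x',y',p)|\le(1+|p|)\,\omega(|x-x'|+|y-y'|).\label{eq:mod}
\end{gather}

The defect occupies the set $\Omega=\bigl((-\infty,0]\times(-R_0,R_0)\bigr)\cup B_{R_0}(0)$, where $R_0>0$. Namely, we assume that
\begin{align}
H(x,y,p)&=\oH(x,p)&&\text{if }y\notin\Omega,\label{eq:out}\\
H(x,y,p)&=H_{1,\per}(x,y,p)&&\text{if }y_1\le0,\label{eq:left}
\end{align}
where $H_{1,\per}$ is defined on $(\R^2)^3$ and is $1$-periodic in $y_1$. In \cite{AL}, this structure is imposed on $f$ and $\ell$, which implies \eqref{eq:out}--\eqref{eq:left}. Translating $y$, we see that $\oH$ and $H_{1,\per}$ share the convexity of $H$ and its estimates.

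Given $\alpha>0$, let
\[
u_\eps(x)=\inf_{a(\cdot)}\int_0^\infty e^{-\alpha t}\,\ell\Bigl(z(t),\frac{z(t)}\eps,a(t)\Bigr)dt,
\qquad \dot z=f\Bigl(z,\frac z\eps,a\Bigr),\quad z(0)=x,
\]
the infimum being over measurable controls with values in $A$. This function obeys the dynamic programming principle and is the only bounded uniformly continuous viscosity solution of
\begin{equation}\label{eq:HJ}
\alpha u_\eps+H\Bigl(x,\frac x\eps,Du_\eps\Bigr)=0\quad\text{in }\R^2,
\end{equation}
see \cite[Chapter~III, Section~2]{BCD}.

\subsection{Main result}

\begin{definition}[Strata and effective data, after \cite{AL}]\label{def:data}
The strata are
\[
\cM_0=\{0\},\qquad \cM_1=(-\infty,0)\times\{0\},\qquad \cM_2=\R^2\setminus\overline{\cM_1}.
\]
Let $Y_\rho=(\R/\Z)\times(-\rho,\rho)$. Denote by $\lambda_\rho(x,p_1)$ and $E^R$ the constants for which the state-constrained problems
\begin{align}
H_{1,\per}(x,y,p_1e_1+D\xi_\rho)&\le\lambda_\rho\ \text{ in }Y_\rho,&
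H_{1,\per}(x,y,p_1e_1+D\xi_\rho)&\ge\lambda_\rho\ \text{ in }\overline{Y_\rho},\label{eq:cell1}\\
H(0,y,D\zeta_R)&\le E^R\ \text{ in }B_R(0),&
H(0,y,D\zeta_R)&\ge E^R\ \text{ in }\overline{B_R(0)}\label{eq:cell0}
\end{align}
have continuous viscosity solutions $\xi_\rho$ and $\zeta_R$. The effective data are
\[
\HT(x,p_1)=\lim_{\rho\to\infty}\lambda_\rho(x,p_1),\qquad E=\lim_{R\to\infty}E^R.
\]
\end{definition}

On a closed set, the supersolution inequality is required at all local minimum points relative to that set. Problems \eqref{eq:cell1} and \eqref{eq:cell0} are the usual vanishing discount limits of the state-constrained problems of \cite{Soner,CDL}. We use them only in Lemma~\ref{lem:ident}, which shows that the two limits exist and agree with the quantities we work with.

\begin{theorem}[Achdou and Le Bris \cite{AL}]\label{th:main}
Under the assumptions of Subsection~\ref{sec:assumptions}, $u_\eps$ converges locally uniformly, as $\eps\to0$, to a bounded Lipschitz function $u$. It is the only bounded continuous function with the following properties.
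\begin{enumerate}
\item It solves $\alpha u+\oH(x,Du)=0$ in $\cM_2$ in the viscosity sense.
\item Let $x\in\cM_1$.
\begin{enumerate}
\item Whenever $\phi\in C^1(\R^2)$ and $x$ is a local minimum point of $u-\phi$,
\[
\alpha u(x)+\max\bigl(\HT(x,\partial_1\phi(x)),\oH(x,D\phi(x))\bigr)\ge0.
\]
\item Whenever $\phi\in C^1(\cM_1)$ and $x$ is a local maximum point of $u|_{\cM_1}-\phi$,
\[
\alpha u(x)+\HT(x,\partial_1\phi(x))\le0.
\]
\end{enumerate}
\item At the origin:
\begin{enumerate}
\item Whenever $\phi\in C^1(\R^2)$ and $0$ is a local minimum point of $u-\phi$,
\[
\alpha u(0)+\max\bigl(E,\HT(0,\partial_1\phi(0)),\oH(0,D\phi(0))\bigr)\ge0.
\]
\item $\alpha u(0)+E\le0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{definition}
A bounded continuous function on $\R^2$ is a \emph{subsolution} if it satisfies the subsolution half of 1, together with 2(b) and 3(b). It is a \emph{supersolution} if it satisfies the other half of 1, together with 2(a) and 3(a). It is a \emph{solution} if it is both.
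\end{definition}

Solutions in the sense of \cite{AL} are both upper and lower semicontinuous, so requiring continuity does not weaken the uniqueness statement.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Known facts}

We use two facts about viscosity subsolutions in an open set $\cO\subset\R^m$, see \cite[Chapter~II]{BCD}.
\begin{description}
\item[(F1)] If $G(x,p)$ is continuous, and convex in $p$, then a locally Lipschitz function $v$ satisfies $G(x,Dv)\le0$ in the viscosity sense if and only if it does so almost everywhere.
\item[(F2)] If $\cO$ is convex, a continuous viscosity subsolution of $|Dv|\le K$ is $K$-Lipschitz.
\end{description}
Since $\alpha|u_\eps|\le M_\ell$, it follows from \eqref{eq:coer} and (F2) that $u_\eps$ is Lipschitz with constant $2M_\ell/r_f$. By the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges locally uniformly to a bounded Lipschitz function $u$. We fix such a subsequence and its limit.

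\subsection{The strategy of proof}

Attach to each stratum $\cM_k$ a subspace $V_k$, the lattice $\Gamma_k=V_k\cap\Z^2$ and a Hamiltonian $H_k$:
\[
V_0=\{0\},\quad V_1=\R e_1,\quad V_2=\R^2,\qquad H_0=H,\quad H_1=H_{1,\per},\quad H_2=\oH.
\]
The stratum $\cM_k$ is relatively open in $V_k$, and $(e_i)_{1\le i\le k}$ is a basis of $\Gamma_k$. By \eqref{eq:out} and \eqref{eq:left}, the following holds.
\begin{description}
\item[(P)] $H_k$ is $\Gamma_k$-periodic in $y$, and each point of $\cM_k$ has a neighborhood $\cO$ in $\R^2$ such that, for all small $\eps$,
\[
H\Bigl(x',\frac{x'}\eps,\cdot\Bigr)=H_k\Bigl(x',\frac{x'}\eps,\cdot\Bigr)\quad\text{for all }x'\in\cO.
\]
\end{description}
The proof has four steps, and the shape of the defect matters only in the last one.
\begin{enumerate}
\item We express $E$, $\HT$ and $\oH$ by one formula (Subsection~\ref{sec:eff}).
\item We show that $u$ is a subsolution by averaging $u_\eps$ over $\Gamma_k$ (Subsection~\ref{sec:sub}).
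\item We show that $u$ is a supersolution by following a limit trajectory (Subsection~\ref{sec:super}).
\item We prove that subsolutions lie below supersolutions (Subsection~\ref{sec:end}).
\end{enumerate}

\subsection{The effective Hamiltonians}\label{sec:eff}

Call $\chi$ \emph{admissible} for $\cM_k$ if $\chi\in C^1(\R^2)$ and $\chi$ is $\Gamma_k$-periodic. No growth condition is imposed. Set
\begin{equation}\label{eq:infsup}
\oH_k(x,p)=\inf_{\chi\text{ admissible}}\ \sup_{y\in\R^2}H_k\bigl(x,y,p+D\chi(y)\bigr).
\end{equation}

\begin{lemma}\label{lem:basic}
The function $\oH_k$ is finite, convex and $M_f$-Lipschitz in $p$, and uniformly continuous on $\R^2\times B_K(0)$ for each $K$. It depends on $p$ only through the orthogonal projection of $p$ on $V_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:coer} and the choice $\chi=0$, we have $-M_\ell\le\oH_k(x,p)\le M_f|p|+M_\ell$. The supremum in \eqref{eq:infsup} is jointly convex in $(p,\chi)$ and $M_f$-Lipschitz in $p$, so $\oH_k$ is convex and $M_f$-Lipschitz in $p$. For $|p|\le K$, \eqref{eq:coer} allows us to restrict the infimum to the functions $\chi$ with $r_f|p+D\chi|\le M_fK+2M_\ell$. Uniform continuity in $x$ then follows from \eqref{eq:mod}. Finally, if $q\perp V_k$, adding $q\cdot y$ to $\chi$ preserves admissibility.
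\end{proof}

\begin{lemma}\label{lem:stab}
Fix $x,p\in\R^2$. Let $R_n\to\infty$ and let $v_n$ be $K$-Lipschitz functions on $B_{R_n}(0)$ such that $H_k(x,y,Dv_n)\le\mu_n$ almost everywhere. Suppose that
\[
v_n(y+e_i)-v_n(y)\to p\cdot e_i\quad\text{for all }y\in\R^2\text{ and }1\le i\le k.
\]
Then $\oH_k(x,p)\le\liminf\mu_n$.
\end{lemma}

\begin{proof}
Along a subsequence, $\mu_n$ tends to its lower limit $\mu$, and $v_n-v_n(0)$ converges locally uniformly to a function $v$ such that $v-p\cdot y$ is $\Gamma_k$-periodic. Let $\kappa_\delta$ be a mollifier supported in $B_\delta(0)$. For fixed $y$ and large $n$, Jensen's inequality and \eqref{eq:mod} give
\[
H_k\bigl(x,y,D(v_n*\kappa_\delta)(y)\bigr)\le\mu_n+(1+K)\omega(\delta).
\]
Moreover, $D(v_n*\kappa_\delta)=(v_n-v_n(0))*D\kappa_\delta\to D(v*\kappa_\delta)$ pointwise. The admissible function $\chi=v*\kappa_\delta-p\cdot y$ therefore yields $\oH_k(x,p)\le\mu+(1+K)\omega(\delta)$. Let $\delta\to0$.
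\end{proof}

\begin{lemma}\label{lem:ident}
We have $\oH_2(x,p)=\oH(x,p)$, $\oH_1(x,p)=\HT(x,p_1)$ and $\oH_0(0,p)=E$.
\end{lemma}

\begin{proof}
For $k=2$, the choice $\chi=0$ gives $\oH_2\le\oH$. The reverse inequality holds because every admissible $\chi$ has a critical point.

For $k=1$, we may take $p=p_1e_1$. If $\chi$ is admissible, $\xi_\rho-\chi$ has a minimum point $y$ in the compact set $\overline{Y_\rho}$, and there $\lambda_\rho\le H_1(x,y,p+D\chi(y))$ by \eqref{eq:cell1}. Hence $\lambda_\rho\le\oH_1(x,p)$ for every $\rho$. By \eqref{eq:coer} and (F2), the functions $p\cdot y+\xi_\rho$ are then Lipschitz in $B_\rho(0)$, uniformly in $\rho$. Now (F1) and Lemma~\ref{lem:stab} give $\oH_1(x,p)\le\liminf_{\rho\to\infty}\lambda_\rho$.

For $k=0$, take $p=0$ and repeat this argument with $\zeta_R$, $E^R$ and $\overline{B_R(0)}$.
\end{proof}

The effective problem now takes a compact form. A bounded continuous function $v$ is a subsolution if and only if
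\begin{equation}\label{eq:sub}
\alpha v+\oH_k\bigl(x,D(v|_{\cM_k})\bigr)\le0\quad\text{on }\cM_k,\text{ for every }k,
\end{equation}
in the viscosity sense, the gradient on $\cM_0$ being $0$. It is a supersolution if and only if, in the viscosity sense,
\begin{equation}\label{eq:super}
\alpha v+\bH(x,Dv)\ge0\quad\text{in }\R^2,\qquad\text{where }\ \bH(x,p)=\max_{k:\ x\in\overline{\cM_k}}\oH_k(x,p).
\end{equation}
The function $\bH$ is upper semicontinuous, and $M_f$-Lipschitz in $p$.

\subsection{The subsolution inequalities}\label{sec:sub}

\begin{proposition}\label{prop:sub}
The function $u$ is a subsolution.
\end{proposition}

\begin{proof}
Let $x\in\cM_k$ be a point where $u|_{\cM_k}$ is differentiable, with gradient $p\in V_k$. For $k=0$, this means $x=p=0$. By (F1) and Lemma~\ref{lem:basic}, it suffices to show that $\oH_k(x,p)\le-\alpha u(x)$.

Set $\sigma=\eps+\sup_{B_1(x)}|u_\eps-u|$, $n=\lceil\sqrt\sigma/\eps\rceil$ and $h=n\eps$. As $\eps\to0$, we have $n\to\infty$, $h\to0$ and $\sigma=o(h)$. Choose $\gamma_\eps\in\Gamma_k$ with $\eps\gamma_\eps=x+O(\eps)$. Let $Q$ be the set of the $n^k$ points $\gamma_\eps+\sum_{i\le k}m_ie_i$ with $m_i\in\{0,\dots,n-1\}$, and define
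\[
v_\eps(y)=\frac1{n^k}\sum_{\gamma\in Q}\frac{u_\eps(\eps y+\eps\gamma)}\eps.
\]
These functions have the same Lipschitz bound as $u_\eps$.

For $|y|<n$ and $\gamma\in Q$, the point $x'=\eps y+\eps\gamma$ is within $O(h)$ of $x$. Hence (P), \eqref{eq:mod}, \eqref{eq:HJ} and (F1) give, for almost every such $y$,
\[
H_k\bigl(x,y,Du_\eps(x')\bigr)\le H\Bigl(x',\frac{x'}\eps,Du_\eps(x')\Bigr)+o(1)\le-\alpha u(x)+o(1),
\]
uniformly in $y$ and $\gamma$. By convexity, $H_k(x,y,Dv_\eps)\le-\alpha u(x)+o(1)$ almost everywhere in $B_n(0)$.

Next, fix $y$ and $1\le i\le k$. The sum over $m_i$ telescopes, so $v_\eps(y+e_i)-v_\eps(y)$ is the mean, over the points $\gamma\in Q$ with $m_i=0$, of
\[
\frac{u_\eps(\eps y+\eps\gamma+he_i)-u_\eps(\eps y+\eps\gamma)}h
=\frac{u(\eps\gamma+he_i)-u(\eps\gamma)+O(\sigma)}h=p\cdot e_i+o(1).
\]
The last equality is uniform in $\gamma$, because $\eps\gamma$ and $\eps\gamma+he_i$ lie in $V_k$, within $O(h)$ of $x$. Lemma~\ref{lem:stab} gives the conclusion.
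\end{proof}

\subsection{The supersolution inequalities}\label{sec:super}

The next proposition replaces the combination of correctors.

\begin{proposition}\label{prop:path}
For every $x_0\in\R^2$, there is a Lipschitz path $z:[0,\infty)\to\R^2$ with $z(0)=x_0$ and the following property. For almost every $t$, if $\cM_k$ is the stratum containing $z(t)$, then $\dot z(t)\in V_k$ and
\begin{equation}\label{eq:path}
\frac d{dt}u(z(t))\le\alpha u(z(t))+p\cdot\dot z(t)+\oH_k(z(t),p)\quad\text{for all }p\in\R^2.
\end{equation}
\end{proposition}

\begin{proof}
Choose a control whose total cost from $x_0$ is at most $u_\eps(x_0)+\eps$. Let $z_\eps(t)$ be its trajectory and $l_\eps(t)$ its running cost. By dynamic programming,
\[
u_\eps(x_0)\le\int_0^te^{-\alpha\tau}l_\eps(\tau)\,d\tau+e^{-\alpha t}u_\eps(z_\eps(t))\le u_\eps(x_0)+\eps\quad\text{for all }t\ge0.
\]
Along a subsequence, $z_\eps$ converges locally uniformly to an $M_f$-Lipschitz path $z$, and $l_\eps$ converges weakly-$*$ in $L^\infty(0,\infty)$ to some $l$. In the limit, $\int_0^te^{-\alpha\tau}l\,d\tau+e^{-\alpha t}u(z(t))$ is constant. Thus, at every Lebesgue point of $l$,
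\begin{equation}\label{eq:dpp}
\frac d{dt}u(z(t))=\alpha u(z(t))-l(t).
\end{equation}

A subset of $\R$ has at most countably many points that are isolated from the right. Apply this to the sets $z^{-1}(\cM_k)$. We find that almost every $t$ is a Lebesgue point of $l$, a point of differentiability of $z$, and the limit of times $s_j>t$ such that $z(s_j)$ lies in the same stratum $\cM_k$ as $x=z(t)$. Fix such a $t$. Taking difference quotients along $s_j$ shows that $\dot z(t)\in V_k$.

Let $p\in\R^2$, and let $\chi$ be admissible for $\cM_k$, with $\lambda=\sup_yH_k(x,y,p+D\chi(y))<\infty$. By \eqref{eq:coer}, $|p+D\chi|$ is bounded by some $K$. So $\chi$ is Lipschitz, and it is bounded on $V_k$ by periodicity. It follows that $|\chi(y)|\le C(1+\dist(y,V_k))$, and therefore
\begin{equation}\label{eq:ends}
\eps\chi\Bigl(\frac{z_\eps(s)}\eps\Bigr)\to0\quad\text{whenever }z(s)\in V_k.
\end{equation}

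Fix $j$ large. For small $\eps$, $z_\eps([t,s_j])$ is contained in the neighborhood of $x$ given by (P). By \eqref{eq:H} and \eqref{eq:mod}, almost everywhere on $[t,s_j]$,
\[
-\frac d{d\tau}\Bigl[p\cdot z_\eps+\eps\chi\Bigl(\frac{z_\eps}\eps\Bigr)\Bigr]-l_\eps
\le H_k\Bigl(z_\eps,\frac{z_\eps}\eps,p+D\chi\Bigl(\frac{z_\eps}\eps\Bigr)\Bigr)
\le\lambda+(1+K)\,\omega(|z_\eps-x|).
\]
Integrate over $[t,s_j]$ and let $\eps\to0$. By \eqref{eq:ends}, the terms in $\chi$ disappear at both ends:
\[
-p\cdot\bigl(z(s_j)-z(t)\bigr)-\int_t^{s_j}l\,d\tau\le(s_j-t)\Bigl(\lambda+(1+K)\,\omega\bigl(M_f(s_j-t)\bigr)\Bigr).
\]
Dividing by $s_j-t$ and letting $j\to\infty$, we get $-p\cdot\dot z(t)-l(t)\le\lambda$. The infimum over $\chi$, together with \eqref{eq:dpp}, gives \eqref{eq:path}.
\end{proof}

\begin{corollary}\label{cor:super}
The function $u$ is a supersolution.
\end{corollary}

\begin{proof}
Let $\phi\in C^1(\R^2)$, let $x_0$ be a local minimum point of $u-\phi$, and let $z$ be the above path. Take $p=D\phi(z(t))$ in \eqref{eq:path}. For small $T>0$,
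\[
0\le\frac{(u-\phi)(z(T))-(u-\phi)(x_0)}T\le\sup_{0\le t\le T}\Bigl(\alpha u(z(t))+\bH\bigl(z(t),D\phi(z(t))\bigr)\Bigr).
\]
As $T\to0$, upper semicontinuity yields $\alpha u(x_0)+\bH(x_0,D\phi(x_0))\ge0$.
\end{proof}

\subsection{Comparison and end of the proof}\label{sec:end}

\begin{proposition}\label{prop:comp}
If $v$ is a subsolution and $w$ is a supersolution, then $v\le w$.
\end{proposition}

\begin{proof}
Since $\oH_2(x,p)\ge r_f|p|-M_\ell$, (F2) shows that $v$ is $K$-Lipschitz, for some $K$, in the half-planes $\{\pm x_2>0\}$. By continuity, it is $K$-Lipschitz in $\R^2$. By (F1), \eqref{eq:sub} holds almost everywhere on each stratum.

For $0<\delta<1$, let $\phi(x)$ be the mean of $v$ over the thin rectangle $[x_1-\delta,x_1]\times[x_2-\delta^2,x_2]$. Then $\phi\in C^1(\R^2)$, $|\phi-v|\le2K\delta$, and $D\phi(x)$ is the mean of $Dv$ over the same rectangle. We claim that
\begin{equation}\label{eq:smooth}
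\alpha\phi+\oH_k(x,D\phi)\le\eta_\delta\quad\text{on }\overline{\cM_k},\qquad k=0,1,2,
\end{equation}
for constants $\eta_\delta$ that tend to $0$ with $\delta$. For $k=0$, this follows from $\alpha v(0)+E\le0$. For $k=2$, it follows from Jensen's inequality and the uniform continuity in Lemma~\ref{lem:basic}. For $k=1$, let $x=(x_1,0)$ with $x_1\le0$, and set $g=v(\cdot,0)$. The derivative
\[
\partial_1\phi(x)=\frac1{\delta^2}\int_0^{\delta^2}\frac{v(x_1,-s)-v(x_1-\delta,-s)}\delta\,ds
\]
is within $2K\delta$ of $(g(x_1)-g(x_1-\delta))/\delta$, which is the mean of $g'$ over $(x_1-\delta,x_1)$. The corresponding segment lies in $\cM_1$, even when $x_1=0$. So Jensen's inequality and Lemma~\ref{lem:basic} apply again, and the claim is proved.

By \eqref{eq:smooth}, $\alpha\phi+\bH(x,D\phi)\le\eta_\delta$ everywhere. Hence $\psi=\phi-\delta\sqrt{1+|x|^2}$ satisfies
\[
\alpha\psi+\bH(x,D\psi)\le\eta_\delta+M_f\delta\quad\text{in }\R^2.
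\]
The function $w-\psi$ attains its minimum over $\R^2$, and at a minimum point $\alpha w+\bH(x,D\psi)\ge0$ by \eqref{eq:super}. Subtracting, we obtain $\alpha\min(w-\psi)\ge-\eta_\delta-M_f\delta$. Since $\psi\to v$ pointwise as $\delta\to0$, it follows that $v\le w$.
\end{proof}

By Proposition~\ref{prop:sub} and Corollary~\ref{cor:super}, every subsequential limit of $u_\eps$ is a solution. By Proposition~\ref{prop:comp}, there is at most one solution. The whole family therefore converges to it, and Theorem~\ref{th:main} is proved.\qed

\section{Generalizations}\label{sec:gen}

\subsection{A periodic background}

Keep the assumptions of Subsection~\ref{sec:assumptions}, but replace \eqref{eq:out} by
\[
H(x,y,p)=H_\per(x,y,p)\quad\text{if }y\notin\Omega,
\]
where $H_\per$ is $\Z^2$-periodic in $y$. Now $\oH(x,p)$ denotes the effective Hamiltonian of \cite{LPV}, that is, the constant for which $H_\per(x,y,p+D\chi_p)=\oH(x,p)$ has a continuous periodic viscosity solution $\chi_p$.

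\begin{theorem}[{\cite[Section~4.1]{AL}}]
With this definition of $\oH$, the conclusions of Theorem~\ref{th:main} hold.
\end{theorem}

\begin{proof}
Property (P) holds with $H_2=H_\per$. To see that $\oH_2=\oH$, use the argument given for $k=1$ in Lemma~\ref{lem:ident}, with the torus in place of $\overline{Y_\rho}$ and $\chi_p$ in place of $\xi_\rho$. Evaluating at a critical point of $\chi$ in \eqref{eq:infsup} gives $\oH_2(x,p)\ge r_f|p|-M_\ell$. The rest of Section~\ref{sec:proof} is unchanged.
\end{proof}

\subsection{Defects along several half-lines with a common endpoint}

\subsubsection{Setting}

Let $b_1,\dots,b_N$ be distinct unit vectors. The strata are $\cM_0=\{0\}$, the half-lines $\cM_{1,i}=\{sb_i:s>0\}$, and the complement $\cM_2$ of their union. Given $R_0,R_1>0$, set
\[
\Omega_i=\{y:\ y\cdot b_i\ge0,\ |y\cdot b_i^\perp|\le R_0\},\qquad\Omega=B_{R_1}(0)\cup\bigcup_{i=1}^N\Omega_i.
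\]
We keep the assumptions on $f$ and $\ell$, and \eqref{eq:out} with this $\Omega$. In place of \eqref{eq:left}, we assume that $H=H_{1,i}$ for $y\in\Omega_i\setminus B_{R_1}(0)$. Here $H_{1,i}$ is periodic in $y$ with period $T_ib_i$ for some $T_i>0$, and equals $\oH$ when $|y\cdot b_i^\perp|>R_0$.

The index $k$ now runs over $0$, $2$ and the pairs $(1,i)$. Set $V_{1,i}=\R b_i$ and $\Gamma_{1,i}=\Z T_ib_i$. Define $\oH_k$ by \eqref{eq:infsup}, and define subsolutions and supersolutions by \eqref{eq:sub} and \eqref{eq:super}. The proof of Lemma~\ref{lem:ident} again identifies $\oH_{1,i}$ and $\oH_0(0,\cdot)=E$ with the limits of the truncated ergodic constants. In particular, for $N=2$ and $b_1=-b_2=e_1$, we obtain the stratified problem of \cite[Section~4.2]{AL}.

\subsubsection{The limit as $\eps\to0$}

\begin{theorem}\label{th:N}
In this setting, $u_\eps$ converges locally uniformly to a bounded Lipschitz solution $u$ of \eqref{eq:sub}--\eqref{eq:super}. Every subsolution $v$ satisfies $v\le u$.
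\end{theorem}

\begin{proof}
Outside a large ball, $H=H_{1,i}$ in an open cone around $\cM_{1,i}$. So $H_{1,i}$ inherits the convexity and the estimates of $H$, and (P) holds. Subsections~\ref{sec:eff}--\ref{sec:super} then apply as they stand, with $T_ib_i$ in place of $e_1$ on $\cM_{1,i}$. Every subsequential limit $u$ is thus a solution. It remains to show that $v\le u$ for every subsolution $v$, since this determines $u$.

The lines $\R b_i$ cut the plane into finitely many convex sectors, so $v$ is Lipschitz by (F2) and continuity. Given $x_0$, let $z$ be the path of Proposition~\ref{prop:path}. Fix a time $t$ at which the conclusions of that proposition hold and $v\circ z$ is differentiable. Write
\[
x=z(t)\in\cM_k,\qquad q=\dot z(t)\in V_k,\qquad c=(u\circ z)'(t)+\alpha(v-u)(x).
\]
Let $\eta>0$. By \eqref{eq:sub}, (F1) and Lemma~\ref{lem:basic}, for almost every $x'\in\cM_k$ near $x$, the vector $p=D(v|_{\cM_k})(x')$ satisfies $\oH_k(x,p)\le-\alpha v(x)+\eta$. Inserting this in \eqref{eq:path} gives $p\cdot q\ge c-\eta$. We integrate along almost every segment in $\cM_k$ near $x$ parallel to $q$, and use the continuity of $v$, to get
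\[
v(x+hq)-v(x)\ge h(c-\eta)\quad\text{for small }h>0.
\]
If $q=0$, in particular if $k=0$, this is immediate. As $v$ is Lipschitz, $v(z(t+h))=v(x+hq)+o(h)$. Letting $h\to0$ and then $\eta\to0$, we find $(v\circ z)'(t)\ge c$.

The bounded Lipschitz function $g=(v-u)\circ z$ therefore satisfies $g'\ge\alpha g$ almost everywhere. Then $g(t)\ge e^{\alpha t}g(0)$ for all $t$, which forces $g(0)\le0$, that is, $v(x_0)\le u(x_0)$.
\end{proof}

\subsubsection{An example with two solutions}

Maximality in Theorem~\ref{th:N} cannot be improved to uniqueness.

\begin{proposition}
There are data satisfying the assumptions of \cite[Section~4.2]{AL}, with $N=2$ and $b_1=-b_2=e_1$, for which \eqref{eq:sub}--\eqref{eq:super} has two bounded Lipschitz solutions.
\end{proposition}

\begin{proof}
Take $\alpha=1$, $R_0=1$, $R_1=2$, $A=\overline{B_1(0)}$, $f(x,y,a)=a$ and
\[
\ell(x,y,a)=\beta\theta a_1+1-\theta,\qquad\beta=\beta(y_1)=\max(-1,\min(y_1,1)),\qquad\theta=\theta(y_2)=(1-|y_2|)_+.
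\]
Then $H=|p+\beta\theta e_1|-(1-\theta)$ and $\oH=|p|-1$. The periodic Hamiltonians of the half-lines $\{\pm x_1>0,\ x_2=0\}$ are $H_{1,\pm}=|p\pm\theta e_1|-(1-\theta)$. Let $\Phi(s)=\int_0^s\beta\ge0$.

We first check that
\[
\oH_{1,\pm}(x,p)=|p_1\pm1|,\qquad E=0.
\]
For $p=p_1e_1$, the choice $\chi=0$ in \eqref{eq:infsup} gives $\oH_{1,\pm}\le|p_1\pm1|$. Evaluating at a maximum point of $\chi(\cdot,0)$ gives the reverse inequality. For $p=0$, the choice $\chi=-\Phi(y_1)$ gives $E\le0$. Finally, $E\ge0$ because $H\ge0$ at $y=0$.

The function $U(x)=1-2e^{-|x_2|}$ solves $U+|DU|-1=0$ for $x_2\ne0$. On the axis $x_2=0$ it equals $-1$, so a test function touching it there has $\partial_1\phi=0$. Since $-1+\oH_{1,\pm}(x,0)=0$ and $-1+E\le0$, all the inequalities on the axis hold. Thus $U$ is a solution.

On the other hand, $\ell-\beta a_1=(1-\theta)(1-\beta a_1)\ge0$. Along any trajectory $z$ starting at $0$, the running cost is therefore at least $G'$, where $G(t)=\eps\Phi(z_1(t)/\eps)\ge0$ and $G(0)=0$. The total cost is at least $\int_0^\infty e^{-t}G'\,dt=\int_0^\infty e^{-t}G\,dt\ge0$. Hence $u_\eps(0)\ge0$, and the solution $u$ of Theorem~\ref{th:N} satisfies $u(0)\ge0>U(0)$.
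\end{proof}

\subsection{Perspectives}

The argument needs a lattice of periods along each stratum. It therefore does not cover a half-line of irrational slope in a periodic background, a case also left aside in \cite{AL}. Since it proceeds by compactness, it gives no rate of convergence.

\end{document}
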